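# The entropy measured by threshold crossing is a devil's staircase

Claude

*Autonomous unpublished manuscript*

PACS: 05.45.-a

**Abstract**

When a chaotic signal is converted into symbols by comparison with a threshold $p$, the topological entropy $h(p)$ of the symbol sequences depends on $p$. Earlier computations suggested that this dependence resembles a devil's staircase. We prove that it is one, for every mixing interval map of constant slope $\pm\beta$. The function $h$ is continuous, and it is locally constant off a Cantor set of measure zero. At every point $p$ of this set, its local Hausdorff dimension and the local Hölder exponent of $h$ both equal $h(p)/\ln\beta$. For the tent map, a misplacement $d$ costs $|d|+d^2\log_2(1/|d|)+O(d^2)$ in entropy, and $h$ oscillates infinitely often on each side of the generating partition.

Symbolic dynamics replaces the orbits of a chaotic system by sequences of letters, and so turns dynamical questions into questions about words [1, 2]. No entropy is lost when the partition that assigns the letters is generating. For an interval map the turning points supply such a partition, but in most other settings it is hard to find [3].

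Experimenters therefore often record only whether a signal lies below or above a chosen level [4]. Bollt, Stanford, Lai and Życzkowski [5, 6] asked how this affects the topological entropy. For the tent map they showed that a dyadic threshold produces a sofic shift, and they computed its entropy from a finite graph. The resulting plot looks like a devil's staircase and is not monotone. Related plots occur in [7]. Values at dyadic thresholds do not decide whether the function is continuous, whether its plateaus contain almost all thresholds, or how large the remaining set is. We know of no earlier answer to these questions, even for the tent map.

In this Letter we answer all three, for maps with any finite number of turning points and with no Markov assumption. The closest earlier theorems concern maps with holes. Urbański [8] established a devil's staircase for circle maps with a growing hole and found the dimension of its bifurcation set; see [9] for the tent map. Carminati and Tiozzo [10] identified the local Hölder exponent with the normalized entropy for linear circle maps, and Bandtlow and Rugh [11] obtained Hölder bounds for general holes. Equation (2) below has the same form as these results, but they do not apply here. A hole deletes orbits, whereas a threshold keeps every orbit and merges some of their itineraries.

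Our model example is the tent map $T(x)=1-|2x-1|$ on $I=[0,1]$. More generally, let $f:I\to I$ be continuous and piecewise linear, with finitely many pieces and slopes $\pm\beta$, $\beta>1$. We assume that $f$ is *exact*: for each $\delta>0$, some iterate maps every interval of length $\delta$ onto $I$. For piecewise monotone maps this is equivalent to topological mixing [12]. The topological entropy of $f$ is $\ln\beta$ [13]. Let $C$ consist of the turning points together with $0$ and $1$, and write $z_j=f^j(z)$ for $z\in C$ and for thresholds $z$.

A point $x$ *emits* the word $w_0\dots w_{n-1}$ if $f^i(x)<p$ whenever $w_i=\mathbf a$ and $f^i(x)>p$ whenever $w_i=\mathbf b$. Let $L(p)$ be the set of emitted words, $\Sigma(p)$ the subshift they define, and $N_n(p)$ the number of them of length $n$. This number is nondecreasing and submultiplicative in $n$, so

$$h(p)=\lim_{n\to\infty}\frac{\ln N_n(p)}{n}\quad\text{exists, and}\quad N_n(p)\ge e^{nh(p)}.\tag{1}$$

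Let $\mathcal D$ be the set of thresholds at which $L$ is not locally constant, and $\mathcal B\subset\mathcal D$ the set at which $h$ is not locally constant. Both sets are closed. Let $\mathrm{Hol}(h,U)$ be the supremum of the exponents with which $h$ is Hölder continuous on $U$.

<u>Theorem 1</u>:

(i) *The function $h$ is continuous on $I$ and vanishes only at $0$ and $1$. Moreover $h(p)<\ln\beta$ unless the orbit of $p$ contains a turning point.*

(ii) *The set $\mathcal D$ has Lebesgue measure zero, and $\mathcal B$ is a Cantor set.*

(iii) *For every $p\in\mathcal B$, with $U_r=(p-r,p+r)\cap I$,*

$$\lim_{r\to0}\dim_H(\mathcal B\cap U_r)=\lim_{r\to0}\mathrm{Hol}(h,U_r)=\frac{h(p)}{\ln\beta}.\tag{2}$$

(iv) *If each point of $C$ has a finite or a dense orbit, then $\Sigma(p)$ is sofic for every $p\notin\mathcal D$.*

By Parry's theorem [14], every mixing, continuous, piecewise monotone interval map is conjugate to such an $f$ by an increasing homeomorphism. The theorem thus covers all these maps, with measure, dimension and Hölder exponent taken in the coordinate of constant slope.

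Part (iv) has a striking consequence for tent maps of slope $\beta\in(\sqrt2,2)$, restricted to their core. For almost every $\beta$ the turning point has a dense orbit [15] and $\beta$ is transcendental. The true symbolic dynamics is then not sofic, because a sofic shift has an algebraic growth rate. Yet almost every threshold reports a sofic shift.

For $T$ itself we can say more.

<u>Theorem 2</u>: *For the map $T$, as $d\to0$,*

$$h(\tfrac12+d)=\ln2-|d|-d^2\log_2(1/|d|)+O(d^2).\tag{3}$$

*For every $k\ge4$,*

$$h\Big(\frac12+\frac1{2^{k+1}+2}\Big)<h\Big(\frac12+\frac1{2^{k+1}}\Big),\qquad h\Big(\frac12-\frac3{2^{k+2}+2}\Big)<h\Big(\frac12-\frac3{2^{k+2}}\Big).\tag{4}$$

In each pair in (4), the threshold farther from $1/2$ gives the larger entropy. Together with (3), this shows that $h$ is monotone in no one-sided neighborhood of $1/2$. By (2), the null set $\mathcal B$ has dimension one for $T$.

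Both proofs use a graph whose vertices are intervals. It is the subset construction of [2, 5] carried out in phase space, and it is related to Hofbauer's Markov diagram [16]. The *pieces* of a nondegenerate closed interval $J$ are $J\cap[0,p]$, for the letter $\mathbf a$, and $J\cap[p,1]$, for the letter $\mathbf b$. A letter $s$ is *allowed* from $J$ if its piece $P$ is nondegenerate, and then $J\cdot s=f(P)$. Words are read letter by letter.

By induction on the length $n$ of $w$, the word $w$ is allowed from $J$ exactly when some point of $J$ emits it. In that case $J\cdot w$ is the closure of the image under $f^n$ of the set of such points. We call the intervals $I\cdot w$ *states*. Thus $N_n(p)$ counts the paths of length $n$ that start at $I$.

The tent map illustrates the construction. Put $p=\frac12+d$ and $\varepsilon=|d|<1/10$, so that $p_1=1-2\varepsilon$ and $p_2=4\varepsilon$. For $j\ge2$ with $2^j\varepsilon<\frac12-\varepsilon$ we have $p_j=2^j\varepsilon$, and the transitions are as follows.

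| interval | $\mathbf a$, $d>0$ | $\mathbf b$, $d>0$ | $\mathbf a$, $d<0$ | $\mathbf b$, $d<0$ |
|---|---|---|---|---|
| $I$ | $I$ | $[0,p_1]$ | $[0,p_1]$ | $I$ |
| $[0,p_1]$ | $I$ | $[p_2,p_1]$ | $[0,p_1]$ | $[p_2,1]$ |
| $[p_j,p_1]$ | $[p_{j+1},1]$ | $[p_2,p_1]$ | $[p_{j+1},p_1]$ | $[p_2,1]$ |
| $[p_j,1]$ | $[p_{j+1},1]$ | $[0,p_1]$ | $[p_{j+1},p_1]$ | $I$ |

*Proof of (4).* For the first pair of thresholds, $p_k=1-p$ and $p_k=\frac12$ respectively. The table applies until the state $[p_k,1]$ is reached. This state leads by $\mathbf b$ to $[0,p_1]$ and by $\mathbf a$ to $[p_1,1]$. From $[p_1,1]$ there is only the path

$$[p_1,1]\to[0,p_2]\to\dots\to[0,p_k]\to[0,p_{k+1}].$$

Its last state is $[0,p_1]$ for the nearer threshold and $I$ for the farther one.

For the second pair, $p_k>\frac12$, and $p_{k+1}=1-p$ and $p_{k+1}=\frac12$ respectively. The table applies until $[p_k,p_1]$, whose only successor is $[p_2,p_{k+1}]$. This leads by $\mathbf a$ to $[p_3,p_1]$ and by $\mathbf b$ to $[p_1,1]$, from which there is only one path as far as $[0,p_k]$. That state leads by $\mathbf a$ to $[0,p_1]$ and by $\mathbf b$ to $[p_{k+1},1]$. The only successor of the latter is $[0,p_{k+2}]$, which again is $[0,p_1]$ for the nearer threshold and $I$ for the farther one.

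In each pair we thus have two finite, strongly connected graphs that differ in the target of one edge. Let $M'$ and $M''$ be the adjacency matrices for the nearer and the farther threshold, and let $M'u=\lambda'u$ with $u>0$. Some vertex has only one outgoing edge, so $\lambda'<2$. The first row of the table gives $u_{[0,p_1]}=(\lambda'-1)u_I<u_I$. Hence $M''u\ge\lambda'u$, with strict inequality in one entry. By the Perron–Frobenius theorem, the spectral radius of $M''$ exceeds $\lambda'$. ∎

*Proof of (3).* Put $\lambda=e^{h(p)}$ and $\eta=2-\lambda\ge0$. The table shows two loops of length three at $I$, so $\lambda\ge2^{1/3}$.

Let $G_J(z)$ be the sum of $z^{|w|}$ over the words allowed from $J$. By (1), $G_I(z)\to\infty$ as $z\uparrow1/\lambda$. Let $v(J)$ be the limit of $G_J(z)/G_I(z)$ along a fixed ultrafilter as $z\uparrow1/\lambda$. Then $v$ is monotone under inclusion, $0\le v\le v(I)=1$, and

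$$\lambda v(J)=v(J\cdot\mathbf a)+v(J\cdot\mathbf b),\qquad v[0,x]+v[x,1]\ge1,$$

where a letter that is not allowed contributes zero.

Choose $k$ with $\frac18\le2^k\varepsilon<\frac14$. For either sign of $d$, the first row of the table gives $v[0,p_1]=\lambda-1$.

If $d>0$, the next two rows give $v[p_2,p_1]=\lambda^2-\lambda-1$ and $v[p_3,1]=1-\lambda^2\eta$. If $d<0$, the second row gives $v[p_2,1]=1-\lambda\eta$, and subtracting the last two rows gives $v[p_j,p_1]=v[p_j,1]-\eta$. In both cases the last row becomes $1-v[p_{j+1},1]=\lambda(1-v[p_j,1])$ for $j<k$. Therefore

$$1-v[p_k,1]=\lambda^{k-1}\eta.\tag{5}$$

In particular $\eta\le\lambda^{1-k}$. Hence $k\eta\to0$, so $\lambda^{k-1}\sim2^{k-1}$ and $\eta=O(\varepsilon)$.

Let $\Delta\in[0,1]$ be the supremum of $v(J)-|J|$ over intervals $J$ with an endpoint at $0$ or $1$. We claim that each such $J$ satisfies

$$\lambda v(J)\le2|J|+4\varepsilon+\Delta.$$

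If $J$ has a single successor, that successor contains $0$ and has length at most $2|J|$, so the claim holds. Otherwise $J$ has a piece $P$ equal to $[0,p]$ or $[p,1]$, for which $v(TP)\le1\le2|P|+2\varepsilon$. The other piece $P'$ lies in an interval of length at most $|P'|+\varepsilon$ that contains $\frac12$. The image of that interval contains $1$, so $v(TP')\le2|P'|+2\varepsilon+\Delta$. Adding the two bounds proves the claim.

It follows that $(\lambda-1)\Delta\le\eta+4\varepsilon$, so $\Delta=O(\varepsilon)$. With $v[0,x]+v[x,1]\ge1$ this gives $v[x,1]=1-x+O(\varepsilon)$, uniformly in $x$. Equation (5) now reads

$$\eta(1-\eta/2)^{k-1}=2\varepsilon+O(\varepsilon^2).$$

Thus $\eta=2\varepsilon+2k\varepsilon^2+O(\varepsilon^2)$. Since $h=\ln2+\ln(1-\eta/2)$ and $k=\log_2(1/\varepsilon)+O(1)$, we obtain (3). ∎

We turn to a general map $f$, for which the graph may be infinite. A *lap* of $f^n$ is a maximal interval of monotonicity. The maps $f^0,\dots,f^n$ are linear on it, and its length is at most $\beta^{-n}$. Our first estimate is of a standard kind [13, 16].

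<u>Proposition 1</u>: *There is a sequence $\Gamma_n=e^{o(n)}$ with the following properties.*

(a) *If $|J|\le\beta^{-n}$, then $f^n$ has at most $\Gamma_n$ laps on $J$. For any threshold, the points of $J$ emit at most $E_n=(n+1)\Gamma_n$ words of length $n$.*

(b) *If $f^i(J)\ne I$, then $|J|\le\beta^{-i+o(i)}$, uniformly in the interval $J$.*

*Proof.* Fix $r$, and let $\delta_r$ be the length of the shortest lap of $f^r$. On a shorter interval $f^r$ has at most two laps. If $|J|\le\beta^{-n}$, then $|f^i(J)|<\delta_r$ for all $i\le n$ except a bounded number of final values. So $f^n$ has $O(2^{n/r})$ laps on $J$, and $r$ is arbitrary. On each lap, each $f^i$ with $i<n$ takes the value $p$ at most once. This proves (a).

If $|J|\ge\beta^{-n}$, then (a) gives $|f^n(J)|\ge1/\Gamma_n$. Take $r$ with $\beta^r\ge4$. Then $f^r$ at least doubles the length of intervals shorter than $\delta_r$, and longer intervals cover $I$ in bounded time. So $J$ covers $I$ within $n+O(1+\ln\Gamma_n)=n+o(n)$ steps, which is (b). ∎

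In particular $f^n$ has at most $\beta^{n+o(n)}$ laps on $I$, and $h\le\ln\beta$.

<u>Proposition 2</u>: *Let $\Pi\subset(0,1)$ be compact. Then $h_*=\inf_\Pi h>0$, and there is $K$ such that $N_n(p)\le Ke^{nh(p)}$ for all $n$ and all $p\in\Pi$. If the orbit of $p$ contains no turning point, then $h(p)<\ln\beta$.*

*Proof.* Suppose that $f^k(I\cdot w)=I$ and $w'\in L(p)$. The points emitting $w'$ form a nonempty open set, and $f$ is finite-to-one. Hence $wuw'\in L(p)$ for some $u$ of length $k$. Applied to $w=\mathbf a$ and $w=\mathbf b$, this gives $N_{1+k+j}\ge2N_j$ with $k$ uniform on $\Pi$. So $h_*>0$.

Choose $r$ with $E_r\le e^{rh_*/2}$, and put $\delta=\beta^{-r}$. Call a word *wide* if its state has length at least $\delta$, and let $W_n$ count the wide words of length $n$. Choose $k$ so that $f^k$ maps every interval of length $\delta$ onto $I$. The same gluing gives $N_{n+k+j}\ge W_nN_j$ for all $j$. Iterating, we get $W_n\le e^{(n+k)h}\le2^ke^{nh}$.

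Split any word after its longest wide prefix, which may be empty. After the next letter, each block of $r$ letters can be chosen in at most $E_r$ ways, by Proposition 1(a). Therefore

$$N_n\le2^r\sum_{j=0}^nW_{n-j}\,e^{jh_*/2},\tag{6}$$

and the bound on $N_n$ follows.

Now suppose that the orbit of $p$ contains no turning point. Choose finitely many intervals such that every interval of length $\delta$ contains one of them, and choose $t$ such that $f^t$ is injective on none of them. Each contains an interior point that reaches a turning point at some time $i<t$. Up to that time its orbit avoids $p$. A neighborhood of this point therefore emits a single word of length $i+1$ and is folded by $f^{i+1}$, so it loses length. Hence there is $\gamma>0$ such that

$$\sum_{|u|=t}|J\cdot u|\le\beta^t|J|-\gamma\qquad\text{whenever }|J|\ge\delta.$$

Without the term $\gamma$, this inequality holds for every $J$.

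The total length $\ell_n$ of the states of all words of length $n$ thus satisfies $\ell_{n+t}\le\beta^t\ell_n-\gamma W_n$. Telescoping gives $\sum W_n\beta^{-n}<\infty$. Then (6) gives $\sum N_n\beta^{-n}<\infty$, and (1) gives $h(p)<\ln\beta$. ∎

<u>Proposition 3</u>: *The function $h$ is continuous on $I$. On a compact interval $\Pi\subset(0,1)$ it is Hölder continuous with every exponent smaller than $\min_\Pi h/\ln\beta$.*

*Proof.* Let $|p-q|\le\beta^{-n}$, and let $V$ be the closed interval between $p$ and $q$. Follow an orbit that emits a given word for the threshold $q$. Until the orbit enters $V$, it emits the same letters for $p$. From the moment of entry, the next $n$ letters form one of at most $E_n$ words.

Repeating this, we write the word as $u_0v_1u_1\cdots v_ru_rv'$. Here $u_j\in L(p)$, each $v_j$ is one of those $E_n$ words, and $|v'|<n$. With $g(z)=\sum_jN_j(p)z^j$ and $0<z<1$, we obtain

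$$\sum_jN_j(q)z^j\le2^n\sum_{r\ge0}g(z)^{r+1}(E_nz^n)^r.$$

So $h(q)\le-\ln z$ whenever $g(z)E_nz^n<1$.

For $p\in\Pi$, put $\theta=KE_ne^{-nh(p)}$. This is at most $\frac12$ for large $n$, uniformly on $\Pi$. Take $z=(1-\theta)e^{-h(p)}$. Proposition 2 gives $g(z)\le K/\theta$, so $g(z)E_nz^n\le(1-\theta)^n<1$. Hence

$$h(q)-h(p)\le2KE_ne^{-nh(p)}.$$

Exchanging $p$ and $q$ and using $E_n=e^{o(n)}$ proves the Hölder bound.

For $p=0$ or $1$ we have $g(z)=1/(1-z)$. Every fixed $z<1$ is then admissible for large $n$, so $h(q)\to0=h(p)$ as $q\to p$. ∎

To find the plateaus we follow the endpoints of the states along a word. Fix $p\in(0,1)$. Each endpoint receives a *source* $z\in C\cup\{p\}$ and an *age* $j$, in such a way that it equals $z_j$. The endpoints of $I$ are their own sources and have age zero. When a state $S$ passes to $f(P)$, each endpoint of $f(P)$ is labeled by the first of these rules that applies, with remaining ties broken arbitrarily.

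1. If it is the image of some $c\in P\cap C$, it has source $c$ and age one.
2. If it is the image of $p\in P$, it has source $p$ and age one.
3. Otherwise it is the image of an endpoint of $S$ that lies outside $C\cup\{p\}$. It inherits that source, and the age increases by one. We say that the endpoint *survives* the step.

We speak of $C$-endpoints and $p$-endpoints according to the source.

Call a step a *cut* if $p\in S$. The first step is always a cut. Suppose that the last cut occurred $i$ steps ago, with piece $P$. The present state is then $f^i(P)$, and $f^{i-1}(P)\ne I$. One endpoint of $P$ is $p$, and the other is an endpoint of the state that was cut. Proposition 1(b) gives:

$$\text{the present state contains }p_i,\text{ and an earlier state has an endpoint within }\beta^{-i+o(i)}\text{ of }p.\tag{7}$$

An endpoint disappears once another orbit with the same letters overtakes it. The next proposition shows that, as a result, the number of ways to survive grows no faster than the number of observed words.

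<u>Proposition 4</u>: *Let $m\ge1$ and $y\in I$, and let $V\subset I$ be a closed interval or a point, with $|V|\le3\beta^{-m}$. There is a set $X=X(V,y,m)$ with the following properties for every threshold $p\in V\cap(0,1)$.*

(a) *Suppose that a state contains $y$ and has an endpoint $x$ that survives $t$ steps, where either $t=m$, or $t<m$ and $f^t(x)\in V$. Then $x\in X$.*

(b) *The set $X$ is covered by $O(m^2N_m(p))$ intervals of length $\beta^{-m}$. The constant depends only on $f$.*

*Proof.* Let $\Omega_w$ be the set of points that emit $w$ for every threshold in $V$. Let $X$ consist of $V$, the point $y$, and all $x\ne y$ for which there is a word $w$, of length $t$ with $1\le t\le m$, such that:

- $x\in\Omega_w$, and $x,\dots,f^{t-1}(x)$ lie outside $C$;
- $t=m$ or $f^t(x)\in V$;
- $f^t(x)$ is the minimum or the maximum of $f^t$ on the part of $\Omega_w$ between $x$ and $y$.

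For (a), take the least $t$ that satisfies the hypothesis. If $t=0$, then $x\in V$. Otherwise the orbit of $x$ avoids $V\cup C$ before time $t$, so $x\in\Omega_w$ for the word $w$ being read. The state $S$ contains the interval between $x$ and $y$, and $f^t(x)$ is an endpoint of $S\cdot w$. This gives the third condition.

For (b), fix $t$ and $w$. We count the points $x<y$ that give a minimum; the other three cases are symmetric. Intersect $\Omega_w\cap[0,y]$ with the laps of $f^t$. Each nonempty intersection $Q$ is an interval on which $f^t$ is linear. An endpoint of $Q$ either equals $y$ or reaches $C\cup\partial V$ before time $t$. Hence $\inf f^t(Q)$ belongs to the set

$$\{f^i(z):z\in C\cup\partial V,\ 0\le i\le t\}\cup\{f^t(y)\},$$

which has $O(m)$ elements.

Each point $x$ being counted is interior to its interval $Q$. For every $Q'$ to the right of $Q$ we therefore have

$$\inf f^t(Q)<f^t(x)\le\inf f^t(Q').$$

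So the intervals that contain such points have distinct infima, and there are only $O(m)$ of them.

If $t=m$, then $|Q|\le\beta^{-m}$. If $t<m$, the condition $f^t(x)\in V$ confines $x$ to a subinterval of $Q$ of length at most $3\beta^{-m}$. There are $m$ choices of $t$, and at most $N_m(p)$ words with $\Omega_w\ne\emptyset$ for each. ∎

<u>Proposition 5</u>: *Let $U$ be an interval with closure in $(0,1)$, and let $H>\sup_Uh$. Every $p\in U$ outside a set of Hausdorff dimension at most $H/\ln\beta$ satisfies $p\notin\mathcal D$. Under the hypothesis of Theorem 1(iv), each such $p$ also has only finitely many states.*

*Proof. Step 1: an exceptional set.* Let $R$ be the set of $p$ for which no constant $\kappa\ge1$ satisfies

$$|p_j-p|\ge\beta^{-\kappa j}\qquad\text{for all }j\ge1.\tag{8}$$

For every $\kappa$, a point of $R$ violates this inequality for infinitely many $j$. On each of the at most $\beta^{j+o(j)}$ laps of $f^j$, the violating points form an interval of length $O(\beta^{-\kappa j})$. Hence $\dim_HR\le1/\kappa$ for every $\kappa$, and $\dim_HR=0$.

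Divide the line into half-open cells of length $\beta^{-n}$. For $c\in C$, let $t_c(n)$ be the first $t$ for which $\{c_0,\dots,c_t\}$ meets more than $e^{Hn}$ cells, or $\infty$ if there is no such $t$. Put

$$Y_n=\{c_j:c\in C,\ 0\le j\le t_c(n),\ j<\infty\},$$

and let $F_n$ be the $\beta^{-n}$-neighborhood of $Y_n$. These sets do not depend on the threshold.

The set $F_n$ is covered by $O(e^{Hn})$ intervals of length $3\beta^{-n}$. So $F=\limsup F_n$ has dimension at most $H/\ln\beta$. Since $f$ is piecewise linear, the same bound holds for

$$Z=\bigcup_{i\ge0}f^{-i}(R\cup F).$$

Note that $F$ contains the orbits of $C$, because $t_c(n)\to\infty$, and that $R$ contains the periodic points.

From now on let $p\in U\setminus Z$, and let $\kappa$ be as in (8). The points $p_i$ are distinct and lie outside $C$, and each lies outside $F_n$ for all large $n$.

*Step 2: control of the $C$-endpoints.* We claim that the following holds for all large $n$. Along any word on which all $p$-endpoints have age at most $3n$, every endpoint with source $c\in C$ has age less than $t_c(n)$. In particular, it lies at distance at least $\beta^{-n}$ from $p$.

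Suppose not, and stop the word at the first state in which an endpoint with some source $c$ has age $t=t_c(n)$. By (8), and because $p\notin F_n$, every endpoint so far is at distance at least $\beta^{-3\kappa n}$ from $p$. By (7), every state so far then contains a point $p_i$ with $i\le4\kappa n$.

For $1\le j\le t-n$, the endpoint $c_j$ survives $n$ steps. By Proposition 4(a), it lies in one of the sets $X(\{p\},p_i,n)$ with $i\le4\kappa n$. By Propositions 4(b) and 2, the set $\{c_0,\dots,c_t\}$ therefore meets only $O(n^3e^{nh(p)})$ cells. For large $n$ this is less than $e^{Hn}$, contrary to the definition of $t$.

*Step 3: bounded ages give a plateau.* Suppose that, over all words, the ages of $p$-endpoints are at most $A$. Choose $n\ge A$ so large that Step 2 applies and $p_0,\dots,p_{A+1}\notin F_n$. Then $Y_n$ contains $C$, $f(C)$, all $C$-endpoints, and their images.

For $q$ close to $p$, consider the map that fixes $Y_n$ and sends $p_i$ to $q_i$ for $i\le A+1$. It preserves the order of $Y_n\cup\{p_0,\dots,p_{A+1}\}$. That order determines every transition: which letters are allowed, which points of $C$ lie in a piece, and which images are extreme. By induction on word length, the same words are allowed for $p$ and $q$, and their states correspond under this map. Thus $p\notin\mathcal D$.

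If $c$ has a dense orbit, then $t_c(n)<\infty$, since $p\notin F_n$. So under the hypothesis of (iv) the set $Y_n$ is finite, and there are finitely many states.

*Step 4: unbounded ages are rare.* Suppose now that $p$-endpoints of arbitrarily large age occur. Put $m=\lceil\sqrt n\rceil$. Let $\Lambda$ be the lap of $f^n$ that contains $p$, and let $V$ be its closed $\beta^{-m}$-neighborhood in $I$. For $0\le i\le n-m$, the interval $f^i(\Lambda)$ has length at most $\beta^{-m}$.

Let $\Xi(\Lambda)$ be the union, over these $i$, of the closed $\beta^{-m}$-neighborhood of $f^i(\Lambda)$ and the two sets $X(V,y,m)$ with $y$ an endpoint of $f^i(\Lambda)$. For a given $n$, this set depends only on $\Lambda$. We claim that

$$p_n\in\Xi(\Lambda)\qquad\text{for all large }n.\tag{9}$$

Take a shortest word whose state has a $p$-endpoint of some age $j\in[n,n+m]$ such that $j=n+m$ or $p_j\in V$. Along this word all $p$-endpoints have age at most $n+m$. Let $S$ be the state in which the chosen endpoint had age $n$, and suppose that the last cut occurred $i$ steps before $S$.

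If $i\le n-m$, then $S$ contains $p_i\in f^i(\Lambda)$, by (7). Either $p_n\in f^i(\Lambda)$, or $S$ contains an endpoint $y$ of $f^i(\Lambda)$. In the second case Proposition 4(a) gives $p_n\in X(V,y,m)$. So (9) holds.

If $i>n-m$, then by (7) an earlier state has an endpoint within $\beta^{-n+o(n)}$ of $p$. Step 2, applied with $\lceil n/2\rceil$ in place of $n$, shows that this is not a $C$-endpoint. It is therefore a $p$-endpoint $p_k$, of age $k$. It lies in $V$, so the minimality of the word gives $k<n$. By (8), $k\ge n/(2\kappa)$, which exceeds $m$ for large $n$. Hence

$$|p_n-p_{n-k}|\le\beta^{n-k}|p_k-p|\le\beta^{-k+o(n)}\le\beta^{-m}.$$

Since $p_{n-k}\in f^{n-k}(\Lambda)$ and $n-k\le n-m$, (9) holds in this case too.

By Propositions 1, 2 and 4, the set $\Xi(\Lambda)$ meets $O(nm^2\Gamma_me^{m\sup_Uh})$ laps of $f^m$. Since $\ln n=o(m)$, this is at most $e^{Hm}$ for large $n$, uniformly over the laps $\Lambda$ that meet $U$. The lap of $f^{n+m}$ containing $p$ is determined by $\Lambda$ and by the lap of $f^m$ containing $p_n$.

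Fix a large $n_0$, and consider the thresholds for which (9) holds at every $n\ge n_0$. Put $n_{r+1}=n_r+\lceil\sqrt{n_r}\rceil$. By induction on $r$, these thresholds lie in $O(e^{Hn_r})$ laps of $f^{n_r}$, each of length at most $\beta^{-n_r}$. They therefore form a set of dimension at most $H/\ln\beta$. The union over $n_0$ obeys the same bound. Together with $Z$, it is the exceptional set of the proposition. ∎

*Proof of Theorem 1.* Part (i) follows from Propositions 2 and 3.

By (i), all but countably many thresholds lie in an open interval $U$, with closure in $(0,1)$, on which $\sup_Uh<\ln\beta$. Countably many such intervals suffice. In each of them, Proposition 5 with $H<\ln\beta$ shows that $\mathcal D$ has measure zero. Thus $\mathcal D$ is null. The compact set $\mathcal B$ is consequently nowhere dense. It is nonempty, and it has no isolated points because $h$ is continuous. This proves (ii).

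Under the hypothesis of (iv), the same argument shows that almost every threshold has finitely many states. These states form a finite graph that presents $\Sigma(p)$. Every component of $I\setminus\mathcal D$ contains such a threshold, and $L$ is constant on the component. This proves (iv).

For (iii), let $p\in\mathcal B$. Then $h(U_r)$ is a nondegenerate interval, while $h(U_r\setminus\mathcal B)$ is countable. So $h(\mathcal B\cap U_r)$ has dimension one. A Hölder map of exponent $\alpha$ multiplies Hausdorff dimension by at most $1/\alpha$. Combining this with Propositions 3 and 5, we get

$$\frac{\inf_{U_r}h}{\ln\beta}\le\mathrm{Hol}(h,U_r)\le\dim_H(\mathcal B\cap U_r)\le\frac{\sup_{U_r}h}{\ln\beta}.$$

If the closure of $U_r$ contains $0$ or $1$, the first inequality is trivial, and the last follows by exhausting $U_r\cap(0,1)$ by compact intervals. Letting $r\to0$ gives (2). ∎

In summary, the entropy reported by threshold crossing for a mixing interval map of constant slope is a true devil's staircase, and the height of the staircase determines both its roughness and the dimension of the set on which it varies. For almost every threshold, the entropy is too low, while the whole set of admissible words is unchanged by small shifts of the threshold. Stability under such shifts is therefore no evidence that a partition is generating. Our arguments use the order of the interval throughout, and they leave open the two-dimensional case, including the Hénon map considered in [5].
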